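# THE BETHE HESSIAN OUTPERFORMS THE NON-BACKTRACKING OPERATOR

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The non-backtracking operator and the Bethe Hessian detect clusters in sparse graphs down to the same threshold. Simulations reported in Saade's dissertation indicate that the Bethe Hessian is also the more accurate of the two, and the dissertation leaves the explanation open. We prove that its informative eigenvectors are strictly more correlated with the planted clusters than those of the non-backtracking operator. This holds in the labeled stochastic block model with Bayes optimal weights, for any number of clusters, any label distribution, any average degree, and any signal strength above the threshold. For the unlabeled and censored block models we bound the gain explicitly. For two communities and large degree we compute it, both in correlation and in the fraction of correctly classified vertices.

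## 1 INTRODUCTION

In this paper, we compare the accuracy of the two spectral algorithms studied in [1]. We review earlier work and define the model in this section, and state our results in section 2. Section 3 studies the cavity equations of the Bethe Hessian on a random tree. Sections 4 and 5 use them to prove the results.

### 1.1 *Significance and prior work*

The non-backtracking operator $B$ was proposed for community detection in [4]. It was proved to reach the Kesten–Stigum threshold in [5], and in [6] for weighted graphs. The Bethe Hessian $H$ was introduced in [2, 3] as a smaller, symmetric substitute. The dissertation [1] makes two claims about it. The first is that $H$ reaches the same threshold as $B$. The second, supported only by its figures 4.3, 5.4 and 6.1, is that $H$ gives a larger overlap. Other choices of its parameter were studied in [11].

The first claim is now a theorem for the unlabeled stochastic block model (SBM). Stephan and Zhu [8] counted the negative outliers of $H$ for average degree $\alpha\ge2$. For large $\alpha$, they also showed that the eigenvectors of $H$ and $B$ are within $O(\alpha^{-1/2})$ of each other. Dong and McKenzie extended the count to all $\alpha>1$ in [9]. In [10], they proved that the correlation of the eigenvectors with the planted communities converges to a positive constant. These results do not say which algorithm is better. To the best of our knowledge the second claim has remained open, as has the analysis of the eigenvectors of $H$ on labeled graphs.

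We prove the second claim in terms of correlation, in the labeled setting. The construction of an approximate eigenvector from Green's function weights on the limiting tree is due to [10] in the unlabeled case, and we adapt it. Laplace transforms of cavity fields are a classical tool [14]. The new steps are a correlation inequality along paths of the tree, a bound on the second moment of the eigenvector, and the comparison inequality of lemma 3.3.

### 1.2 *Assumptions and definitions*

*The model.* Each vertex $i\in[n]$ has a type $\sigma_i\in[q]$, and type $j$ has a fixed proportion $\pi_j>0$. Labels $\ell$ have a law $\mathbb Q$, and each label comes with a $\pi$-reversible Markov matrix $P_\ell$. Independently, each pair $(ij)$ is an edge with label in $d\ell$ with probability
$$\frac{\alpha}{n}\,\frac{P_\ell(\sigma_i,\sigma_j)}{\pi_{\sigma_j}}\,\mathbb Q(d\ell).$$
We fix a weighting function $w$ for which the space
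$$\mathcal E=\{\varphi:[q]\to\mathbb R\ \mid\ P_\ell\varphi=w(\ell)\varphi\text{ for all }\ell\}$$
has dimension $d\ge1$. In particular $|w|\le1$. The signal to noise ratio is
$$\mu=\alpha\,\mathbb E[w^2],$$
and the Kesten–Stigum condition is $\mu>1$. There are two main examples.

- The symmetric labeled SBM of [1] has $P_\ell(j,k)=w(\ell)\mathbf 1(j=k)+(1-w(\ell))/q$, where $w$ is the Bayes optimal weight (3.24) of [1]. The space $\mathcal E$ consists of the centered functions. The censored block model is the case $q=2$, $w=\pm(1-2\epsilon)$.
- The general SBM with equal expected degrees has a single label. Here $w=\theta$ is any eigenvalue of $P$, and $\mu=\alpha\theta^2$.

*The operators.* We set $B_{i\to j,k\to l}=w_{kl}\mathbf 1(l=i)\mathbf 1(k\ne j)$ and, for $x>1$,
$$H_{ij}(x)=\Big(1+\sum_{k\in\partial i}\frac{w_{ik}^2}{x^2-w_{ik}^2}\Big)\mathbf 1(i=j)-\frac{x\,w_{ij}}{x^2-w_{ij}^2}\mathbf 1(j\in\partial i).$$
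The algorithm of [1] uses $x=\sqrt\mu$. In the SBM, $H(x)$ is a positive multiple of $(t^2-1)I+D-tA$ with $t=x/\theta$, so this is the usual choice $t=\pm\sqrt\alpha$.

An eigenvector of $B$ with eigenvalue $y$, $|y|>1$, is *pooled* into a vector $\mathbf v\in\mathbb C^n$ by summing the weighted incoming messages at each vertex. Then $H(y)\mathbf v=0$ [1, section 2.3.1]. The Ihara–Bass formula [1, proposition 3.2.2] reads
$$\det(yI-B)=\det H(y)\prod_{(ij)}(y^2-w_{ij}^2).$$

We measure accuracy by the squared correlation
$$\operatorname{cor}(\mathbf v)=\|\Pi\mathbf v\|^2/\|\mathbf v\|^2,$$
where $\Pi$ projects orthogonally on $\{\varphi\circ\sigma:\varphi\in\mathcal E\}$.

*Known results on $B$.* Let $\bar P=\mathbb E[w(\ell)P_\ell]$, so that $\alpha\bar P\varphi=\mu\varphi$ on $\mathcal E$. Assume $\mu>1$. We use the following two facts, valid with high probability (w.h.p.).

**(F1)** [6, theorem 2]. Each eigenvalue of $\alpha\bar P$ of modulus larger than $\sqrt\mu$ is matched, with multiplicity, by an eigenvalue of $B$ at distance $O(n^{-c})$, for some $c>0$. All other eigenvalues of $B$ have modulus at most $\sqrt\mu+o(1)$.

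**(F2)** [7, theorem 2]. In the SBM, a pooled eigenvector whose eigenvalue tends to $\mu$ satisfies $\operatorname{cor}(\mathbf v)=1-1/\mu+o(1)$.

## 2 MAIN RESULTS

### 2.1 *Comparison of the eigenvectors*

**Theorem 2.1.** *Assume $\mu>1$ and let $\sqrt\mu\le x<\mu$. There exist constants $s>0$ and*
$$\rho>1-\frac1\mu$$
*such that, for every $\delta>0$, the following holds w.h.p.*

*(i) Every pooled eigenvector of $B$ whose eigenvalue tends to $\mu$ has $\operatorname{cor}(\mathbf v)\le1-1/\mu+\delta$.*

*(ii) The span of the eigenvectors of $H(x)$ with eigenvalues in $[-s-\delta,-s+\delta]$ contains a $d$-dimensional subspace on which $|\operatorname{cor}(\mathbf v)-\rho|\le\delta$.*

*(iii) $H(x)$ has at most $n_x$ eigenvalues below $-\delta$, where $n_x$ is the number of eigenvalues of $\alpha\bar P$ larger than $x$.*

By (iii), the Bethe Hessian obtains its larger correlation from no more eigenvectors than $B$ uses. In the symmetric labeled SBM we have $n_x\le d+1$, the extra direction being the ferromagnetic one. For the models of chapters 4, 5 and 6 of [1], the statement applies to individual eigenvectors.

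**Corollary 2.2.** *Consider the SBM, or the symmetric labeled SBM with $\alpha_{\rm in}=\alpha_{\rm out}$. Exactly $d$ eigenvalues of $H(x)$ converge in probability to $-s$, and each corresponding eigenvector satisfies $\operatorname{cor}(\mathbf v)\to\rho>1-1/\mu$ in probability.*

The maximal degree is w.h.p. at most $\log n$. Both statements therefore remain true if $x$ is replaced by an estimate with error $O(n^{-c})$.

The mechanism is the following. In an eigenvector of $B$, a branch of the graph contributes in proportion to its size, although its information all passes through one noisy edge. In an eigenvector of $H$, each message is damped by a factor that decreases with the size of its branch. This is reminiscent of the electrical weights of [15]. The difficulty is to show that the damping imposed by $H$ always helps.

### 2.2 *Size of the gain*

**Theorem 2.3.** *If $|w|$ is constant, as in the SBM and the censored block model, then*
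$$\rho\ \ge\ 1-\frac1\mu+\frac{\alpha-1}{\alpha(\alpha+1)}\Big(\frac1x-\frac1\mu\Big)^2 .$$

Our last result concerns the overlap plotted in [1]. For two symmetric communities $\sigma_i=\pm1$, it is $O(\mathbf v)=\frac1n\big|\sum_i\sigma_i\operatorname{sign}\mathbf v_i\big|$. Let $\mathbf v_H$ and $\mathbf v_B$ be the informative eigenvectors of the two methods.

**Theorem 2.4.** *Consider the symmetric SBM with two communities, with $\mu>1$ and $x\in[\sqrt\mu,\mu)$ fixed. Let $\Gamma=(1-1/\mu)^2-(1-1/x)^2>0$. As $n\to\infty$ and then $\alpha\to\infty$, we have in probability*
$$\rho=1-\frac1\mu+\frac{\Gamma+o(1)}{\alpha},\qquad O(\mathbf v_H)-O(\mathbf v_B)=\frac{\mu\,e^{-(\mu-1)/2}}{\sqrt{2\pi(\mu-1)}}\;\frac{\Gamma+o(1)}{\alpha}.$$

## 3 CAVITY EQUATIONS ON THE TREE

Throughout this section, $x\in[\sqrt\mu,\mu]$ and $s>0$. We fix $\varphi\in\mathcal E$ with $\sum_j\pi_j\varphi(j)^2=1$, and write
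$$\gamma=1/x,\qquad\lambda=\mu/x^2\le1,\qquad\kappa=\gamma^2/(1-\gamma^2),\qquad\omega=w/x .$$
The variable $\eta\in(0,\gamma^2]$ has the size-biased law of $\omega^2$, so that $\alpha\,\mathbb E[\omega^2f(\omega^2)]=\lambda\,\mathbb Ef(\eta)$. By Chebyshev's inequality, we mean that two functions of a real random variable that are monotone in opposite directions are negatively correlated.

### 3.1 *The recursions*

The local limit of the graph is a Galton–Watson tree $T$ with Poisson$(\alpha)$ offspring and i.i.d. labels. The root $o$ has type $\sigma_o\sim\pi$, and types are propagated by the matrices $P_\ell$. We write $T_c$ for the subtree of a child $c$ of the root, and abbreviate $\varphi(\sigma_o)$ to $\varphi$.

For $z\ge0$, let
$$g(\eta,z)=\frac1{1+(1-\eta)z},\qquad u(\eta,z)=\eta z\,g(\eta,z).$$
The function $u$ increases in both variables, is concave in $z$, and is at most $\min(\kappa,\eta z)$. Direct computation gives
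$$(1+z)g=1+u,\qquad\frac u{1+u}=\frac{\eta z}{1+z},\qquad u=\frac{\eta(1-g)}{1-\eta},\tag{1}$$
$$\frac{1+z+u(\eta,z')}{g(\eta,z')}=(1+z)(1+z')-\eta zz'=:\Delta_\eta(z,z').\tag{2}$$
Note that $\Delta_\eta$ is symmetric.

Let $S=S(T)$ be the minimal solution of
$$S=s+\sum_cu(\omega_c^2,S_c),\qquad S_c=S(T_c),\tag{3}$$
obtained by increasing iteration from $0$. It does not depend on the types, and $s\le S\le s+\kappa\deg(o)$. We set $\bar S=\mathbb ES$. We define a bounded operator $\mathcal T$ on square integrable functions of $T$, and an operator $\mathcal K$ on finite measures on $[0,\kappa]$, by
$$\mathcal TY=\sum_c\omega_c\,g(\omega_c^2,S_c)\,Y(T_c),\qquad(\mathcal K\nu)(f)=\int\nu(da)\,\mathbb E\big[g(\eta,S+a)f(u(\eta,S+a))\big].$$
Here and below, $\eta$ is independent of $T$.

The children of the root form a Poisson process, so Mecke's formula gives three identities. First,
$$\mathbb E[Sf(S)]=\int m(da)\,\mathbb Ef(S+a),\qquad m=s\delta_0+\lambda\mathcal Km,\qquad|m|=\bar S,\tag{4}$$
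where $m(f)=sf(0)+\alpha\mathbb E[uf(u)]$ with $u=u(\omega^2,S)$.

Next, say that $Y$ has *profile* $\nu_Y$ if, for all bounded $f$,
$$\mathbb E[Yf(S)\mid\sigma_o]=\varphi\int\nu_Y(da)\,\mathbb Ef(S+a).$$
The function $\varphi$ has profile $\delta_0$. Since $P_\ell\varphi=w\varphi$, the function $\mathcal TY$ has profile
$$\nu_{\mathcal TY}=(\mu/x)\,\mathcal K\nu_Y.\tag{5}$$
Finally, with $\nu^{(2)}(f)=\lambda\,\mathbb E[Y^2g(\eta,S)^2f(u(\eta,S))]$,
$$\mathbb E[(\mathcal TY)^2f(S)]=\int\nu^{(2)}(da)\,\mathbb Ef(S+a)+\iint\nu_{\mathcal TY}(da)\,\nu_{\mathcal TY}(da')\,\mathbb Ef(S+a+a').\tag{6}$$

### 3.2 *A correlation inequality along paths*

Let $Z_k=|\mathcal K^k\delta_0|$ and $\nu_k=\mathcal K^k\delta_0/Z_k$. From now on, $a$ and $a'$ denote independent variables with the law $\nu$ of the next lemma, independent of everything else.

**Lemma 3.1.**

*(a) The laws $\nu_k$ increase stochastically to a law $\nu$, and $\mathcal K\nu=\bar g\nu$ with $\bar g\in(0,1)$.*

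*(b) The sequence $Z_k/\bar g^k$ is nondecreasing and lies in $[1,1+\mathbb Ea]$.*

*(c) The law $m/\bar S$ is stochastically smaller than $\nu$.*

*(d) The map $s\mapsto\bar g$ is continuous and nonincreasing, with limits $1$ at $0$ and $0$ at infinity.*

*Proof.* Take independent copies $\eta_1,\dots,\eta_k$ of $\eta$ and $V_1,\dots,V_k$ of $S$. For $b\ge0$, put
$$S_k=V_k+b,\qquad S_j=V_j+u(\eta_{j+1},S_{j+1}),\qquad W_b=\prod_{j=1}^kg(\eta_j,S_j).$$
Then $\mathcal K^k\delta_b(f)=\mathbb E[W_bf(u(\eta_1,S_1))]$.

We also run the recursion in the other direction: $R_0=\infty$, $L_j=u(\eta_j,R_{j-1})$ and $R_j=V_j+L_j$. By induction on $j$, using the symmetry of (2),
$$W_b=\frac{\prod_{2\le i\le j}g(\eta_i,R_{i-1})\prod_{i>j}g(\eta_i,S_i)}{(1-\eta_1)(1+L_j+S_j)}.\tag{7}$$
It follows that
$$\frac{\partial\log W_b}{\partial V_j}=-\frac1{1+L_j+S_j},\qquad\frac{\partial\log W_b}{\partial\eta_j}=\frac1{(1+1/R_{j-1})(1+1/S_j)-\eta_j}.$$
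Both derivatives are nondecreasing in all the variables, including $b$. Hence $W$ is log-supermodular.

We apply Holley's inequality in the form of [13]. It states that if two probability densities with respect to a product measure satisfy $f_1(y)f_2(y')\le f_1(y\vee y')f_2(y\wedge y')$, then $f_1$ stochastically dominates $f_2$. Thus the law tilted by $W_b$ dominates the law tilted by $W_0$. Since $u(\eta_1,S_1)$ increases in all the variables, the normalized measure $\mathcal K^k\delta_b$ dominates $\nu_k$. The law $\nu_{k+1}$ is a mixture of such measures, so it dominates $\nu_k$. The operator $\mathcal K$ is weakly continuous, which gives (a), with $Z_{k+1}/Z_k=|\mathcal K\nu_k|$ decreasing to $\bar g$.

Formula (7) with $j=k$ gives $W_0/(1+b)\le W_b\le W_0$. Integrating against $\nu$ yields $Z_k/(1+\mathbb Ea)\le\bar g^k\le Z_k$, which proves (b).

Iterating (4) shows that $\sum_k\lambda^kZ_k<\infty$, and then that $m=s\sum_k\lambda^kZ_k\nu_k$. This proves (c).

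For (d), recall that $\bar g=\lim Z_k^{1/k}$. By concavity, multiplying $s$ by $t\ge1$ multiplies $S$, and each $S_j$, by a factor in $[1,t]$. Hence $\bar g(s)/t\le\bar g(ts)\le\bar g(s)$. Also $\bar g\le1/(1+(1-\gamma^2)s)$.

As $s\downarrow0$, $S$ decreases to a solution $S^0$ of (3) with $s=0$. It satisfies $\mathbb ES^0=\lambda\mathbb E[S^0g(\eta,S^0)]$, and $\lambda\le1$ forces $S^0=0$. So $\bar S\to0$. Since $g(\eta,z)\ge e^{-z}$ and $S_j\le V_j+\gamma^2S_{j+1}$, Jensen's inequality gives $\bar g\ge e^{-\bar S/(1-\gamma^2)}\to1$. $\square$

### 3.3 *The second moment*

In this subsection and the next, $x<\mu$. By lemma 3.1(d), we may choose $s$ such that
$$\bar g=x/\mu.\tag{8}$$
Then $\lambda\bar g=\gamma$, and the assumption $x\ge\sqrt\mu$ reads $\gamma\le\bar g$. We set
$$h=\frac1{1+a},\qquad r=\frac1{1+S+a}.$$
Applying $\mathcal K\nu=\bar g\nu$ to the function $1/(1+\cdot)$ and using (1), we get
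$$\mathbb Er=\bar g\,\mathbb Eh.\tag{9}$$

**Lemma 3.2.** *There exists $Y\in L^2$ with $\mathcal TY=Y$ and profile $\nu$. The function $X=Y/(1+S)$ satisfies $\mathbb E[\varphi X]=\mathbb Er$ and*
$$\rho:=\frac{(\mathbb Er)^2}{\mathbb EX^2}\ \ge\ \bar g-\frac1\mu+\bar S\,\mathbb Er.\tag{10}$$

*Proof.* For $Y$ with a profile, let $C(Y)$ be the smallest constant such that
$$\mathbb E[Y^2f(S)]\le C(Y)\int\nu_Y(db)\,\mathbb E[(1+S+b)f(S+b)]\tag{11}$$
for all functions $f(z)=e^{-tz}$, $t\ge0$. The inequality then holds for positive mixtures of exponentials. These include $(1+z)^{-2}$ and the powers of $g(\eta,z)$. They also include $g^2e^{-tu}$, which by (1) is a power series in $g$ with nonnegative coefficients.

Let $L(t)$, $M(t)$ and $N(t)$ be the Laplace transforms of $\nu_{\mathcal TY}(db)$, $(1+b)\nu_{\mathcal TY}(db)$ and $m(db)$. Apply (11) to $g^2e^{-tu}$. By (1), (5) and (8), the Laplace transform of $\nu^{(2)}$ is at most $\gamma C(Y)M$.

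Now write (11) for $\mathcal TY$ with $f(z)=e^{-tz}$, and divide by $\mathbb Ee^{-tS}$. By (6), the left side is at most $\gamma C(Y)M+L^2$. By (4), the integral on the right is $M+NL$. Therefore
$$C(\mathcal TY)\le\sup_{t\ge0}\frac{\gamma C(Y)M+L^2}{M+NL}.\tag{12}$$

*Existence.* The function $Y_k=\mathcal T^k\varphi$ has profile $(Z_k/\bar g^k)\nu_k$, of mass at most $1+\kappa$. For these functions $L^2\le(1+\kappa)M$. Since $C(\varphi)\le1$, (12) gives $C(Y_k)\le(1+\kappa)/(1-\gamma)$ for all $k$. In particular the $Y_k$ are bounded in $L^2$.

Take a weak limit point of their Cesàro means. It is fixed by $\mathcal T$. By lemma 3.1, its profile is $c\nu$ with $c\ge1$. Its constant $C$ is finite, by convexity and weak lower semicontinuity. Dividing it by $c$ defines $Y$.

*The constant.* For this $Y$, we have $\nu_{\mathcal TY}=\nu$. Lemma 3.1(c) gives $N\ge\bar SL$, and the Cauchy–Schwarz inequality gives $L^2\le M\,\mathbb Eh$. Hence
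$$L^2\le C_0\big((1-\gamma)M+NL\big),\qquad\frac1{C_0}=\bar S+\frac{1-\gamma}{\mathbb Eh}.$$
If $C(Y)>C_0$, then (12) would give $C(Y)\le C_0+\gamma(C(Y)-C_0)$, which is absurd. So $C(Y)\le C_0$.

Taking $f(z)=(1+z)^{-2}$ in (11) gives $\mathbb EX^2\le C_0\,\mathbb Er$. Thus $\rho\ge\mathbb Er/C_0$, which is (10) by (9) and $\gamma\bar g=1/\mu$. $\square$

### 3.4 *The comparison inequality*

**Lemma 3.3.** *We have $\bar S\,\mathbb Er>1-\bar g$. Consequently $\rho>1-1/\mu$.*

*Proof.* Let $p=1-h$. Primed letters denote the same functions of $a'$.

*Step 1: two preliminary facts.* With $g$ and $u$ evaluated at $(\eta,S+a)$, equation (1) gives
$$\bar g\,\mathbb Ea=\mathbb E[gu]\le\kappa\,\mathbb E[g(1-g)]\le\kappa\bar g(1-\bar g).$$
Since $\bar g\ge\gamma$,
$$\mathbb Ea\le\frac{\gamma^2}{1+\gamma}<\frac12.\tag{13}$$

Next, by (2), $\mathcal K$ is symmetric for the bilinear form
$$\langle\nu',\nu''\rangle=\iint\nu'(db)\,\nu''(db')\,\mathbb E(1+S+b+b')^{-1}.$$
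Pairing (4) with $\nu$ gives $\langle\nu,m\rangle=s\,\mathbb Er+\gamma\langle\nu,m\rangle$, that is,
$$\mathbb E[Sr]=\tilde s\,\mathbb Er,\qquad\tilde s:=s/(1-\gamma).\tag{14}$$
Chebyshev's inequality then shows that $\tilde s\le\bar S$.

*Step 2: a lower bound on $m$.* Let $F(z)=z\sqrt{z/(1+z)}$. We claim that for every bounded nonincreasing $f\ge0$,
$$\mathcal D(f):=\int bf(b)\,m(db)-\tilde s\,\mathbb E[F(a)f(a)]\ge0.\tag{15}$$
The function $f^\circ(z)=\lambda\,\mathbb E[\eta\,g(\eta,z)^2f(u(\eta,z))]$ is nonincreasing and at most $\gamma^2\sup f$. By (4),
$$\int bf(b)\,m(db)=\int m(db)\,\mathbb E[(S+b)f^\circ(S+b)].$$
By (1), $F(u(\eta,z))\le\gamma\eta\,g(\eta,z)F(z)$. Also $F$ is 1-Lipschitz, since $F'=\sqrt y\,(3-y)/2$ with $y=z/(1+z)$. Using $\nu=\mathcal K\nu/\bar g$ and $\gamma/\bar g=\lambda$, we obtain
$$\mathbb E[F(a)f(a)]\le\mathbb E[F(S+a)f^\circ(S+a)]\le\mathbb E[(S+F(a))f^\circ(S+a)].$$
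The function $b\mapsto\mathbb E[Sf^\circ(S+b)]$ is nonnegative and nonincreasing. Its integral against $m-\tilde s\nu$ is nonnegative, by lemma 3.1(c) and $\tilde s\le\bar S$.

Therefore $\mathcal D(f)\ge\mathcal D(f_1)$, where $f_1(b)=\mathbb Ef^\circ(S+b)$. This function is again nonincreasing, and $\sup f_1\le\gamma^2\sup f$. Iterating proves (15).

*Step 3: an inequality for $\nu$.* We claim that for every constant $b\ge1$,
$$\frac1{\mathbb Eh}\,\mathbb E\Big[\frac h{b+a}\Big]-\mathbb E\Big[\frac1{b+a}\Big]\ <\ \mathbb E\Big[\sqrt{p'}\Big(\frac1{b+a}-\frac1{b+a+a'}\Big)\Big].\tag{16}$$
Put $y=a/(b+a)$ and multiply both sides by $b$. The left side becomes $\mathbb E[y(1-h/\mathbb Eh)]$. On the right, we use
$$\frac b{b+a}-\frac b{b+a+a'}=\frac{y'(1-y)^2}{1-yy'}\ge y'\big(1-y(2-y')\big).$$
The right side minus the left side is therefore at least
$$\mathbb E\big[y(\sqrt p-1+h/\mathbb Eh)\big]-\mathbb Ey\;\mathbb E\big[y(2-y)\sqrt p\big].$$
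We have $a>0$ almost surely. By (13),
$$\sqrt p-1+\frac h{\mathbb Eh}=(\sqrt p-p)+h\,\frac{\mathbb Ep}{\mathbb Eh}\ \ge\ \frac{h\sqrt p}2+h\,\mathbb Ep\ >\ h\big(\sqrt p\;\mathbb Ea+\mathbb Ep\big).$$
Since $a=y(b+a)$ and $p=ah$, the difference is strictly larger than $\mathbb E[yy'\,G_b(a,a')]$, where
$$G_b(a,a')=(b+a)\,h'(\sqrt{p'}+h)-(2-y')\sqrt{p'}.$$
It suffices to show that $G_b(a,a')+G_b(a',a)\ge0$. We have
$$\partial_bG_b=h'(\sqrt{p'}+h)-\sqrt{p'}\,a'/(b+a')^2\ge0,$$
so we may take $b=1$. In that case
$$G_1(a,a')=(h'/h-1)\sqrt{p'}+h'(1-\sqrt{p'}).$$
By symmetry, assume $t=h/h'\le1$, and let $\beta=\sqrt{p'}$. Then $G_1(a',a)\ge t-1$, and the sum is at least
$$\frac\beta t+t-\beta-1+(1-\beta^2)(1-\beta)\ \ge\ -(1-\sqrt\beta)^2+(1-\beta)^2\ \ge\ 0.$$
This proves (16).

*Step 4: conclusion.* Let
$$\psi(b)=\mathbb E\big[(1+S+a)^{-1}-(1+S+a+b)^{-1}\big].$$
The ratio $\psi(b)/b$ is bounded and nonincreasing. We use in turn (4), then (14) and (15), and finally (16) at $b=1+S$:
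$$\bar S\,\mathbb Er=\mathbb E[Sr]+m(\psi)\ \ge\ \tilde s\big(\mathbb Er+\mathbb E[\sqrt p\,\psi(a)]\big)\ >\ \tilde s\,\frac{\mathbb E[hr]}{\mathbb Eh}.$$

On the other hand, $h-r=Shr$, so (9) gives $1-\bar g=\mathbb E[Shr]/\mathbb Eh$. The ratio $\mathbb E[hr\mid S]/\mathbb E[r\mid S]$ is nonincreasing in $S$. Indeed, increasing $S$ multiplies the weight $r$ by an increasing function of $a$, while $h$ decreases in $a$. Chebyshev's inequality for the law of $S$ tilted by $\mathbb E[r\mid S]$, together with (14), yields $\mathbb E[Shr]\le\tilde s\,\mathbb E[hr]$. This proves the first claim, and (10) gives the second. $\square$

### 3.5 *From the tree to the graph*

We use the standard local convergence of the model (see [5, 6]). Consider a function of the typed and labeled neighborhood of fixed depth of a vertex, bounded by a polynomial in the degree. Its empirical average over the graph converges in probability to its expectation on $T$.

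**Lemma 3.4.** *Let $x\in[\sqrt\mu,\mu]$ and $s>0$. Suppose that $Y\in L^2$ satisfies $Y=\beta\varphi+\mathcal TY$ for a constant $\beta$, and let $X=Y/(1+S)$. For every $\delta>0$, there is a bounded function $\tilde X$ of a neighborhood of fixed depth with $\mathbb E(X-\tilde X)^2\le\delta$, such that the vector $\xi_i=\tilde X(G,i)$ satisfies w.h.p.*
$$\|(H(x)+s)\xi-\beta\,\varphi\circ\sigma\|^2\le\delta n.$$

*Proof.* Let $X_i$ be the value of $X$ on $T$ rerooted at $i$. By reversibility, $T$ is unimodular, so almost sure identities hold at every root.

Fix a child $c$, and write $\omega=\omega_c$. Let $(S',Y')$ and $(S_c,Y_c)$ be the values of $(S,Y)$ on $T\setminus T_c$ and on $T_c$. The recursions and (2) give, with $\Delta=\Delta_{\omega^2}(S',S_c)$,
$$\Delta X_o=\frac{Y'}{g(\omega^2,S_c)}+\omega Y_c,\qquad\Delta X_c=\frac{Y_c}{g(\omega^2,S')}+\omega Y'.$$
Eliminating $Y'$ gives $X_c=g(\omega^2,S_c)\big(\omega X_o+(1-\omega^2)Y_c\big)$. Hence
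$$\frac{\omega^2X_o-\omega X_c}{1-\omega^2}=u(\omega^2,S_c)X_o-\omega\,g(\omega^2,S_c)Y_c.$$
Summing over $c$, we obtain $((H+s)X)_o=(1+S)X_o-\mathcal TY=\beta\varphi$.

Let $n_2$ be the size of the ball of radius 2 around $o$. For any function $U$ of the rooted tree, the Cauchy–Schwarz inequality and unimodularity give
$$\mathbb E\big[((H+s)U)_o^2\big]\le C\,\mathbb E[n_2^2U^2].$$
Moreover $|X|\le Cn_2+\sum_j|Y(T_j)|$, where the sum is over the grandchildren. Thus $\mathbb E[n_2^2X^2]<\infty$. Bounded local functions are dense for this weighted norm. We approximate $X$ by one of them and apply local convergence. $\square$

## 4 PROOF OF THEOREM 2.1

### 4.1 *The Bethe Hessian*

Take $s$ from (8), and $Y,X,\rho$ from lemma 3.2. By lemma 3.3, $\rho>1-1/\mu$.

For $\varphi,\varphi'\in\mathcal E$, the conditional expectation of $\varphi(\sigma_i)\varphi'(\sigma_j)$ given the labeled tree is $\langle\varphi,\varphi'\rangle_\pi$ times the product of the weights between $i$ and $j$. By Mazur's lemma, $Y$ is an $L^2$ limit of linear combinations of the $\mathcal T^k\varphi$. The same combinations therefore converge for every $\varphi\in\mathcal E$, to fixed points of $\mathcal T$. The resulting functions $X^\varphi$ satisfy
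$$\mathbb E[X^\varphi X^{\varphi'}]=\langle\varphi,\varphi'\rangle_\pi\,\mathbb EX^2,\qquad\mathbb E[X^\varphi\varphi'(\sigma_o)]=\langle\varphi,\varphi'\rangle_\pi\,\mathbb Er.\tag{17}$$

Apply lemma 3.4 with $\beta=0$ and an arbitrarily small tolerance to an orthonormal basis of $\mathcal E$. By (17), the resulting $d$ vectors are nearly orthogonal, and $\operatorname{cor}$ is close to $\rho$ on their span. Projecting such a vector $\xi$ on the spectral window $[-s-\delta,-s+\delta]$ changes it by at most $\|(H+s)\xi\|/\delta$. This proves (ii).

### 4.2 *The non-backtracking operator*

We now take $x=\mu$, so that $\lambda=1/\mu$, and let $s\to0$.

*The rate $\bar g$.* From (3), $\bar S\le s/(1-\lambda)$ and $\operatorname{Var}S\le\lambda\gamma^2\,\mathbb ES^2$. So $\mathbb ES^2=O(s^2)$. By Chebyshev's inequality, $\bar g\,\mathbb Ea^2=\mathbb E[gu^2]\le\gamma^4\bar g\,\mathbb E(S+a)^2$. So $\mathbb Ea^2=O(s^2)$ as well. Expanding (3) and $\mathcal K\nu=\bar g\nu$ to first order gives, up to errors $O(s^2)$,
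$$\bar S=s+\lambda\bar S,\qquad\mathbb Ea=\mathbb E\eta\,(\bar S+\mathbb Ea),\qquad1-\bar g=(1-\mathbb E\eta)(\bar S+\mathbb Ea).$$
Hence $1-\bar g=s/(1-\lambda)+O(s^2)$. By lemma 3.1(b),
$$s\sum_kZ_k\longrightarrow1-\lambda.\tag{18}$$

*The resolvent.* The variance formula for Poisson sums gives, for every $U\in L^2$,
$$\|\mathcal TU\|^2\le\lambda\|U\|^2+\|\mathbb E[\mathcal TU\mid\sigma_o]\|^2.\tag{19}$$
For $\mathcal T_0U=\sum_c\omega_cU(T_c)$, this is an equality. Consequently $\mathcal T_0^k\varphi$ converges in $L^2$ to the Kesten–Stigum martingale limit $Y^0$, which satisfies
$$\mathcal T_0Y^0=Y^0,\qquad\mathbb E[Y^0\mid\sigma_o]=\varphi,\qquad\|Y^0\|^2=\frac1{1-\lambda}.$$
By (5), (19) and lemma 3.1(b), the series $Y^s=s\sum_k\mathcal T^k\varphi$ converges in $L^2$. It solves $Y^s=s\varphi+\mathcal TY^s$.

The difference $U=Y^s-(1-\lambda)Y^0$ satisfies $U=\mathcal TU+e_s$, where
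$$e_s=s\varphi+(1-\lambda)(\mathcal T-\mathcal T_0)Y^0.$$
By dominated convergence, $\|e_s\|\to0$. By (18), $\mathbb E[U\mid\sigma_o]\to0$. So (19) gives $\|U\|\le\sqrt\lambda\|U\|+o(1)$, and therefore
$$Y^s/(1+S)\longrightarrow(1-\lambda)Y^0\quad\text{in }L^2.$$

*The bound.* Let $\mathbf v$ be a unit pooled eigenvector whose eigenvalue tends to $\mu$. By (F1) and the bound on the degrees, $\|H(\mu)\mathbf v\|\to0$. Apply lemma 3.4 to $Y^s$ with $\beta=s$, and take the scalar product with $\mathbf v$. Let $n\to\infty$, then let the tolerance tend to $0$, and then let $s\to0$. We obtain
$$\langle\mathbf v,\varphi\circ\sigma\rangle=(1-\lambda)\langle\mathbf v,\xi^0\rangle+o(\sqrt n),\tag{20}$$
where $\xi^0$ is an arbitrarily good local approximation of $Y^0$.

As in (17), the vectors $\xi^0$ attached to an orthonormal basis of $\mathcal E$ are nearly orthogonal, with squared norms close to $n/(1-\lambda)$. Bessel's inequality gives $\operatorname{cor}(\mathbf v)\le1-\lambda+o(1)$. This proves (i).

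### 4.3 *Counting the negative eigenvalues*

We use the continuity argument of [1, 8, 12]. Let $x'>x$ be close to $x$. The matrix $H(y)$ is positive definite for large $y$. As $y$ decreases, its number of negative eigenvalues changes only at zeros of $\det H(y)$, and by at most their multiplicity. By the Ihara–Bass formula and (F1), $H(x')$ has w.h.p. at most $n_x$ negative eigenvalues.

The matrix $y(H(y)-I)$ is a sum of $2\times2$ blocks, one per edge. Each block has eigenvectors $(1,\pm1)$ and eigenvalues $\mp yw/(y\pm w)$, both nonincreasing in $y$. Hence
$$xH(x)\succeq x'H(x')-(x'-x)I.$$
Taking $x'-x<\delta$ proves (iii). $\square$

*Proof of corollary 2.2.* In the symmetric labeled SBM with $\alpha_{\rm in}=\alpha_{\rm out}$, we have $\mathbb Ew=0$. So $n_x=d$, and the claim follows from (ii) and (iii).

In the SBM, put $t=x/\theta$. The eigenvalues counted by $n_x$ correspond to the eigenvalues $\theta'$ of $P$ with $\alpha\theta'/t>1$. Part (ii) applies to each of them, with weight $\theta'$ and parameter $t\theta'$, and these choices all give the same matrix $H$. The function $\bar g(s)$ depends only on $\alpha$ and $t$, and (8) reads $\bar g(s)=t/(\alpha\theta')$. Distinct values of $\theta'$ thus give distinct values of $s$. Together they account for $n_x$ negative eigenvalues, and by (iii) there are no others below $-\delta$. $\square$

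## 5 PROOFS OF THEOREMS 2.3 AND 2.4

In this section $\eta=\lambda/\alpha$ is deterministic.

### 5.1 *Proof of theorem 2.3*

Let $c=1-\eta$ and $G=g(\eta,S+a)$, so that $\mathbb EG=\bar g$. Set
$$J=\bar g\,\mathbb E[1/G]-1=-c\operatorname{Cov}(S+a,G).$$
We have $1/G=1+c(S+a)$. Also $c\,\mathbb Ea=\eta\,\mathbb E[G(1-G)]/\bar g\le\eta(1-\bar g)$. Hence
$$c\bar g\bar S\ge(1-\bar g)(1-\eta\bar g)+J.\tag{21}$$
The function $r=cG/(1-\eta G)$ is convex in $G$, so $\mathbb Er\ge c\bar g/(1-\eta\bar g)$. With (10) and (21), this gives
$$\rho\ge1-\frac1\mu+\frac J{1-\eta\bar g}.$$

Let $U$ be an independent copy of $u(\eta,S)$. Since $\operatorname{Cov}(a,G)\le0$, Mecke's formula gives
$$J\ge-c\operatorname{Cov}(S,G)=\alpha\,\mathbb E\Big[\frac{(cUG)^2}{1+cUG}\Big].$$
We have $\alpha\mathbb EU=\bar S-s\ge\gamma\bar S$, because $\tilde s\le\bar S$. By (21),
$$\alpha\,\mathbb E[cUG]\ge z_0:=\gamma(1-\bar g)(1-\eta\bar g),\qquad z_0\le1.$$
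The function $z^2/(1+z)$ is convex and increasing, so $J\ge z_0^2/(\alpha+1)$. Finally $\gamma(1-\bar g)=1/x-1/\mu$ and $\eta\bar g=1/(\alpha x)\le1/\alpha$. $\square$

### 5.2 *Proof of theorem 2.4*

Let $\tau=1/\mu$ and $\varphi(\sigma)=\sigma$. The function $Y$ is odd in the types. Hence $\hat Y=\sigma_oY$ is a compound Poisson variable:
$$\hat Y=\sum_c\varepsilon_c\,\frac\theta x\,g(\eta,S_c)\,\hat Y_c.\tag{22}$$
Here the $\varepsilon_c=\sigma_o\sigma_c$ are i.i.d. signs of mean $\theta$, independent of the pairs $(S_c,\hat Y_c)$, and $\theta^2=\mu/\alpha$. The variable $\sigma_oY^0$ satisfies the same equation with $x=\mu$ and $g=1$.

By corollary 2.2, $\mathbf v_H$ is asymptotically aligned with the local approximations of $X$. By (F2), equality holds asymptotically in the Cauchy–Schwarz bound for (20). So $\mathbf v_B$ is asymptotically aligned with $\xi^0$. In both cases, as $n\to\infty$, the overlap is within $2\,\mathbb P(\hat Y=0)+o(1)$ of $1-2\,\mathbb P(\hat Y\le0)$. It remains to expand this probability as $\alpha\to\infty$.

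*Moments.* The bounds $\bar g\le1/(1+(1-\gamma^2)s)$ and $\bar S\le s+1/(1-\gamma^2)$ show that $s$ and $\bar S$ stay bounded. The proof of lemma 3.2 then bounds $\|Y_k\|$ uniformly in $k$ and $\alpha$.

Let $M_k=\mathbb EY_k^6$. For $3\le j\le6$, the $j$-th cumulant of $\sigma_oY_{k+1}$ is $O(\alpha^{1-j/2}M_k^{j/6})$. Thus $M_{k+1}\le C+C\alpha^{-1/2}(1+M_k)$. It follows that $\mathbb EY^6$ is bounded for large $\alpha$. The same holds for $Y^0$.

The cumulants $K_j$ of $\hat Y$ are, with $g=g(\eta,S)$,
$$K_1=1,\qquad K_2=\lambda\,\mathbb E[g^2Y^2]\ge\tau,\qquad K_j=\frac{\mu^2}{\alpha x^j}\,\mathbb E[g^j\hat Y^j]\quad(j=3,4).$$

*The variance.* We have $u=O(1/\alpha)$ uniformly. So $\operatorname{Var}S=O(1/\alpha)$ and $\mathbb E|S-\bar S|^3=o(1/\alpha)$. By (8), $D=1+\bar S$ tends to $\mu/x$. In probability, $g\to x/\mu$ and $\alpha u/D\to\gamma-\tau$. Put
$$\epsilon_1=(\gamma-\tau)/\alpha,\qquad\epsilon_2=(\gamma-\tau)^2/\alpha.$$
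Up to $o(1/\alpha)$, we have $\operatorname{Var}S/D^2=\epsilon_2$, and the laws $\nu$ and $\nu^{(2)}/K_2$ both have mean $D\epsilon_1$. For $\nu^{(2)}$, this uses the bound on the sixth moment.

For an independent variable $0\le b\le C/\alpha$ and $j=1,2$, Taylor's formula gives
$$\mathbb E\,g(\eta,S+b)^j=g(\eta,\bar S)^j\Big(1-\frac{j\,\mathbb Eb}D+\frac{j(j+1)}2\epsilon_2+o(1/\alpha)\Big).$$
The same expansion holds with $1/(1+z)$ in place of $g(\eta,z)$. Insert these expansions in (6), and use $\lambda\bar g^2=\tau$. Both $K_2/\tau=\mathbb E[g^2Y^2]/\bar g^2$ and $1/\rho$ are then equal to
$$K_2(1+\epsilon_2)+1+\epsilon_2-2\epsilon_1+o(1/\alpha).$$
Solving for $K_2$, we find, up to $o(1/\alpha)$,
$$\rho=\frac\tau{K_2}=1-\tau+2(1-\tau)\epsilon_1-\epsilon_2=1-\tau+\frac\Gamma\alpha.\tag{23}$$
This is the first claim.

For $Y^0$, we have $1/K_2=\mu-1$ exactly. In both cases $\hat Y$ converges to $\mathcal N(1,1/(\mu-1))$, together with its first five moments. Therefore $\alpha K_3$ and $\alpha K_4$ have the same limits for the two methods.

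*The distribution function.* Let $y$ denote one term of (22). The characteristic function of $\hat Y$ is $\chi(t)=\exp\big(\alpha(\mathbb Ee^{ity}-1)\big)$. For $|t|\le c\sqrt\alpha$ with $c$ small, the moment bounds give
$$\chi(t)=e^{it-K_2t^2/2}\Big(1+\frac{K_3(it)^3}6+\frac{K_4t^4}{24}\Big)+O\big(\alpha^{-3/2}(|t|^5+|t|^{10})\,e^{-K_2t^2/4}\big).$$

Now fix $A\ge1$ and let $c\sqrt\alpha\le|t|\le A\alpha$. Expand the factor $\hat Y$ in $y$ by (22), and average over the signs $\varepsilon_c$. With $g_c=g(\eta,S_c)$, this gives
$$|\mathbb Ee^{ity}|\le\mathbb E\prod_c\Big(1-(1-\theta^2)\sin^2\big(t\eta\,g\,g_c\hat Y_c\big)\Big)^{1/2}.$$
With probability tending to 1, $g$ is bounded below and a number of children proportional to $\alpha$ have $|g_c\hat Y_c|\in[1/(2A),1/A]$. For these children, the argument of the sine has modulus between $c_A/\sqrt\alpha$ and $1$. So $|\mathbb Ee^{ity}|\le1-c'_A$, and $|\chi(t)|\le e^{-c'_A\alpha}$.

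Esseen's smoothing inequality [16, section XVI.3] with cutoff $A\alpha$ leaves an error $O(1/(A\alpha))$, and $A$ is arbitrary. Hence $\mathbb P(\hat Y=0)=o(1/\alpha)$ and
$$\mathbb P(\hat Y\le0)=\Phi(-K_2^{-1/2})+c_3K_3+c_4K_4+o(1/\alpha).$$
Here $\Phi$ is the Gaussian distribution function, and $c_3,c_4$ are continuous functions of $K_2$.

The terms in $K_3$ and $K_4$ cancel between the two methods. By (23), the difference of the overlaps is
$$2\Phi\Big(\sqrt{\mu-1+\mu\Gamma/\alpha}\Big)-2\Phi\big(\sqrt{\mu-1}\big)+o(1/\alpha),$$
which is the second claim. $\square$

## 6 CONCLUSION

In this paper, we have shown that the informative eigenvectors of the Bethe Hessian are strictly more correlated with the planted clusters than those of the non-backtracking operator, everywhere above the Kesten–Stigum threshold. In particular, the Bethe Hessian reaches this threshold in the labeled SBM.

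The comparison is in terms of correlation. For the fraction of vertices classified correctly by the sign of the eigenvector, we have proved it only for two unlabeled communities and large degree. Extending it to all degrees is a natural direction for future work. Another is the matrix completion problem of [1], whose weights are not of the Bayes optimal form used here.
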